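\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On a family of oscillating prion equations and refracted L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prion equation couples a growth-fragmentation equation for polymers with a differential equation for the monomers that feed them. Its endemic equilibrium is known to be globally stable for two special families of coefficients. For general coefficients, it has been an open question whether this equilibrium is stable whenever it is unique. We show that it is not. For every fragmentation kernel, we exhibit a growth rate of the form
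\[
c(x)=\begin{cases}a_-x & x<x_*\\ a_+x & x\ge x_*,\end{cases}
\]
and a step fragmentation rate, for which the endemic equilibrium is unique, but is unstable for suitable monomer supplies. We also construct time-periodic solutions. The same results hold with smooth coefficients. The proofs rest on a Feynman-Kac formula along one excursion of a refracted process away from a threshold.
\end{abstract}

\noindent\textit{Classification MSC:} 35Q92, 35B10, 35B32, 45K05, 60G51, 92C45

\section{Introduction}

The standard description of prion proliferation is the \textit{nucleated polymerization model} \cite{MJN,GPW}. Polymers lengthen by capturing free monomers, and multiply by breaking in two. Let $u_t(x)$ be the concentration of polymers of size $x>0$ and $V(t)$ that of monomers. In the form considered in \cite{C09,C10}, the model is the \textit{prion equation}
\begin{equation}\label{prion}
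\begin{aligned}
&\partial_tu_t(x)+V(t)\,\partial_x\big(c(x)u_t(x)\big)+(B(x)+\mu)u_t(x)
=2\int_{(0,1)}(Bu_t)\Big(\frac xr\Big)\frac{\kappa(dr)}{r},\\
&V'(t)=\sigma-\gamma V(t)-V(t)\int_0^\infty c(x)u_t(x)\,dx .
\end{aligned}
\end{equation}
Here $c$ is the \textit{growth rate} and $B$ the \textit{fragmentation rate}. The constant $\sigma>0$ is the \textit{supply} of monomers, and $\gamma,\mu>0$ are degradation rates. The \textit{fragmentation kernel} $\kappa$ is a probability measure on $(0,1)$ with mean $1/2$, so that fragmentation conserves mass. For $\gamma=\mu$, the system also describes a size-structured population in a chemostat.

We work with the weak form of \eqref{prion}. Write $\ip uf=\int uf\,dx$ and
\[
Kf(x)=\int f(rx)\,\kappa(dr),\qquad \mc Ff=B\,(2Kf-f)-\mu f .
\]
A \textit{test function} is a locally Lipschitz $f:(0,\infty)\to\mathbb R$ such that $|f(x)|+x|f'(x)|\le C(1+x)$ for some $C$. A \textit{solution} is a pair $(V,u)$, where $V>0$ satisfies the second line of \eqref{prion}, $u\geq0$ is continuous in time with values in $L^1_1=L^1((1+x)dx)$, and
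\begin{equation}\label{weak}
\frac d{dt}\ip{u_t}f=\ip{u_t}{V(t)cf'+\mc Ff}
\end{equation}
for every test function. A stationary solution with $u\ne0$ is an \textit{endemic equilibrium}.

The long time behaviour is understood in two situations where the problem reduces to ordinary differential equations. For constant $c$, linear $B$ and uniform $\kappa$, Pr\"uss et al.\ \cite{PPWZ} and Engler et al.\ \cite{EPW} proved that the endemic equilibrium is globally stable when it exists. Gabriel \cite{G15} obtained global stability for linear $c$ and power-law $B$. For general coefficients, Calvez et al.\ \cite{C09,C10} analysed the disease-free state by duality, and left open the stability of the endemic one. Calvez, Doumic and Gabriel \cite{CDG} then found that the Malthus exponent of the first line of \eqref{prion} need not be monotone in $V$, so that there may be several endemic equilibria. To our knowledge, the following question has remained open:
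\begin{quote}
\textit{If \eqref{prion} has exactly one endemic equilibrium, must it be stable, and must $V(t)$ converge?}
\end{quote}

Oscillations have been obtained in modified models. Gabriel \cite{G12} replaced mass action by a nonlinear incidence, Doumic et al.\ \cite{DFMR} introduced a second species of monomers, and Pego and Vel\'azquez \cite{PV} added atomization to the Becker-D\"oring equations. For linear $c$ and $\kappa=\delta_{1/2}$, the linear equation has periodic solutions \cite{BDG}, but these leave $V$ constant.

In this work we answer both parts of the question in the negative, for the unmodified equation and for every kernel. Let $\chi:\mathbb R\to[0,1]$ be non-decreasing, with $\chi=0$ on $(-\infty,0)$ and $\chi=1$ on $[1,\infty)$. We assume that either $\chi=\mathbf 1_{[0,\infty)}$ or $\chi\in C^\infty$. For $\beta,d>0$ and $0<\eps<1/2$, set
\begin{equation}\label{coef}
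c(x)=x\Big[\frac1\eps-\Big(\frac1\eps-\eps\Big)\chi\Big(2+\frac{2\log x}{d}\Big)\Big],
\qquad B(x)=\beta\,\chi\Big(\frac{\log x}{\eps^2}\Big).
\end{equation}
The first choice of $\chi$ gives the growth rate of the abstract, with $a_-=1/\eps$, $a_+=\eps$ and $x_*=e^{-d}$, together with $B=\beta\mathbf 1_{[1,\infty)}$. The second gives smooth coefficients. Our first result concerns the equilibrium.

\begin{thm}\label{T1}
Let $\kappa$ be any fragmentation kernel, let $\gamma>0$ and $0<\mu<\beta$. For every sufficiently small $\eps$ there is $d>0$ such that the following hold for the coefficients \eqref{coef}.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one endemic equilibrium if $\sigma>\gamma$, and none otherwise.
\item For all $\sigma$ in a non-empty open subinterval of $(\gamma,\infty)$, this equilibrium is unstable in the sense of Lyapunov. More precisely, there is a solution on $(-\infty,0]$, with $V$ non-constant, that converges to it in $\mathbb R\times L^1_1$ as $t\to-\infty$.
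\end{enumerate}
\end{thm}

The restriction on $\mu$ is natural, as the number of polymers decays exponentially when $\mu>\beta$. Our second result shows that oscillations can persist forever.

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, for $\eps$ small enough and the same $d$, there is a compact interval $\Sigma\subset(\gamma,\infty)$ with the following property. For every $\delta>0$ there is $\sigma\in\Sigma$ for which \eqref{prion} has a time-periodic solution, with $V$ non-constant, that stays within distance $\delta$ of the endemic equilibrium.
\end{thm}

We do not determine the stability of these periodic solutions, and we do not treat power-law coefficients.

Our starting point is the work of Cavalli \cite{Cav} on the linear equation, which builds on the Feynman-Kac method of Bertoin and Watson \cite{BW}. For a growth rate with two slopes, the logarithm of a tagged fragment is a refracted L\'evy process in the sense of \cite{KL}. Cavalli computes the weighted Laplace transform of the return time to the threshold by cutting the excursion at its first jump below it. We apply this decomposition with rates that depend on time. One excursion then encodes the whole nonlinear problem, and the characteristic equation becomes explicit as $\eps\to0$.

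Several other ingredients have precedents. The mechanism of the instability is the alternation of a phase whose length depends on the resource with one whose length does not. Pascual and Caswell \cite{PC} observed numerically that this can synchronize cell populations. The change of time is classical for threshold delays \cite{Sm}. Lemma \ref{axis} follows the method of \cite{CvD}, and topological arguments for Hopf bifurcation go back to works such as \cite{CMY}.

The article is organised as follows. Section \ref{S2} introduces the tagged fragment and turns \eqref{prion} into an equation for two functions of time. Theorem \ref{T1} is proved in Section \ref{S3}, and the periodic solutions are constructed in Section \ref{S4}. In Section \ref{S5} we locate the oscillations explicitly when $\gamma=\mu$.

\section{Preliminaries and general strategy}\label{S2}

Throughout, we write
\[
\alpha=\beta+\mu,\qquad T_0=\frac1\mu\log\frac{2\beta}\alpha>0,\qquad G=\sigma-\gamma .
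\]
For $x\le1$, let $\ell(x)=\int_x^1dy/c(y)$, and put $T=\ell(e^{-d})$. For fixed $\eps$, the time $T$ is proportional to $d$, so we may use it as a parameter in place of $d$. Note that $d\le2\eps T$, that $c(x)\ge\eps x$ everywhere, and that $c(x)=\eps x$ for $x\ge1$.

The \textit{tagged fragment} $Y$ follows the flow $\dot y=c(y)$, and at rate $B(Y)$ it is multiplied by an independent factor of law $\kappa$. We construct it from independent sequences $(E_i)$ and $(r_i)$, where the $E_i$ are i.i.d.\ exponential with rate $\beta$ and the $r_i$ are i.i.d.\ with law $\kappa$. A clock rings at the times $E_1+\dots+E_i$, and the $i$-th ring multiplies $Y$ by $r_i$ with probability $B(Y_-)/\beta$. When $\chi$ is a step, $\log Y$ is a compound Poisson process with drift as long as $Y\ge1$. Below $1$ it moves without jumps, and is refracted at the level $-d$.

Let $t_1<t_2<\cdots$ be the jump times and $N_t$ the number of jumps up to time $t$. Define
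\[
J=\inf\{t\ge0:Y_t<1\},\qquad H=J+\ell(Y_J),\qquad N=N_J .
\]
Thus $H$ is the first time at which $Y$ reaches $1$ from below, and there is no jump in $(J,H)$. We write $\p_x,\E_x$ when $Y_0=x$, and omit the index when $x=1$. Under $\p$, we have $Y_t\le e^{\eps J}$ for $t\le H$.

\begin{lem}\label{mom}
For $\eps$ small enough, $J$ is finite $\p_x$-a.s.\ for all $x$, and $\Xi=4^Ne^{\eps J}$ satisfies $\E\,\Xi^2\le64$.
\end{lem}

\begin{proof}
Choose $\nu\ge1$ with $\int r^\nu\kappa(dr)\le1/128$. Let $\tilde r_i=r_i$ if $E_i\ge\eps$, and $\tilde r_i=1$ otherwise. For small $\eps$ we have $\eps(\nu+2)\le\beta/2$ and
\[
\E\big[e^{\eps(\nu+2)E_1}\tilde r_1^{\,\nu}\big]\le\tfrac2{128}+\E\big[e^{\beta E_1/2};E_1<\eps\big]\le\tfrac1{32}.
\]
Start from $x\ge1$, and let $\bar N\ge N$ be the number of rings in $[0,J]$. If $i\le\bar N$ and $E_i\ge\eps$, then $Y\ge e^{\eps^2}$ just before the $i$-th ring, which therefore produces a jump. Hence $x\prod_{i<k}\tilde r_ie^{\eps E_i}\ge1$ on $\{\bar N\ge k\}$. This gives $\p_x(\bar N\ge k)\le x^\nu32^{1-k}$, so $J$ is finite. For $x=1$, it also gives
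\[
\E\,\Xi^2\le\sum_{k\ge1}16^k\,\E\Big[e^{2\eps E_k}\prod_{i<k}\tilde r_i^{\,\nu}e^{\eps(\nu+2)E_i}\Big]
\le\sum_{k\ge1}16^k\cdot2\cdot32^{1-k}=64.\qedhere
\]
\end{proof}

For small $\eps$, the excursion typically has a single jump. On the event
\[
\Omega_\eps=\{E_1\ge\eps,\ r_1e^{\eps E_1}<e^{-d}\}
\]
we have $N=1$ and $J=E_1$, and $H$ coincides with the non-negative variable
\begin{equation}\label{Hp}
H'=(1-\eps^2)E_1+\eps\log(1/r_1)+T-\eps d .
\end{equation}
If $\eps\to0$ and $T\to T'\in(0,\infty)$, then almost surely
\begin{equation}\label{path}
\mathbf 1_{\Omega_\eps}\to1,\qquad H\to E_1+T',\qquad Y_t\to1\quad\text{for }t<E_1+T',\ t\ne E_1 .
\end{equation}
The weighted transform of the return time is
\[
L(z)=\E\big[2^Ne^{-(\mu+z)H}\big],\qquad\re z\ge0 .
\]
By \eqref{path} and Lemma \ref{mom}, $L(0)\to2\beta e^{-\mu T'}/\alpha$. This limit is larger than $1$ for $T'<T_0$ and smaller than $1$ for $T'>T_0$. For fixed $\eps$, the triple $(N,J,Y_J)$ does not depend on $T$, so $L(0)$ is continuous in $T$. We can therefore choose $T=T(\eps)$ such that
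\begin{equation}\label{norm}
L(0)=1,\qquad T(\eps)\to T_0\quad\text{as }\eps\to0 .
\end{equation}
This determines $d$, and we keep this choice from now on.

We shall use the time $s=\int V\,dt$, in which the growth speed is fixed and all other rates are multiplied by $1/V=1+q$. Let $j\ge0$ and $q$ be bounded continuous functions on $(-\infty,0]$, with $|q|\le\delta_0:=\mu/(2\alpha)$. For $s\le0$ and $0\le t\le H$, define
\begin{equation}\label{weight}
\mc E_t(s)=2^{N_t}e^{-\mu t}\prod_{t_i\le t}\big(1+q(s-t+t_i)\big)\,
\exp\Big(-\int_0^t(B(Y_v)+\mu)\,q(s-t+v)\,dv\Big).
\end{equation}
Then $0<\mc E_t(s)\le4^Ne^{-\mu t/2}$. Set
\begin{equation}\label{FK}
\ip{u_s}f=\E\int_0^Hj(s-t)\,\mc E_t(s)f(Y_t)\,dt,\qquad
j^\sharp(s)=\E\big[j(s-H)\,\mc E_H(s)\big].
\end{equation}
One should think of $j$ as a flux injected at size $1$, and of $j^\sharp$ as the flux that comes back.

\begin{lem}\label{LFK}
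Formula \eqref{FK} defines a continuous map $s\mapsto u_s\in L^1_1$, with $u_s\ge0$. For every test function $f$,
\begin{equation}\label{weaks}
\frac d{ds}\ip{u_s}f=\ip{u_s}{cf'+(1+q(s))\mc Ff}+\big(j(s)-j^\sharp(s)\big)f(1).
\end{equation}
\end{lem}

\begin{proof}
The occupation measure of $Y$ is absolutely continuous, because $Y$ moves at positive speed between jumps. Finiteness and continuity in $L^1_1$ follow from Lemma \ref{mom} and dominated convergence.

Fix $s_0$, and put $w_t=1+q(s_0+t)$ and $\mc G_t=\mc E_t(s_0+t)$. Between jumps, $\mc G$ has logarithmic derivative $-B(Y_t)(w_t-1)-\mu w_t$. At a jump it is multiplied by $2w_t$. Compensating the jumps of $\mc G_tf(Y_t)$, we get
\[
\E[\mc G_tf(Y_t);t<H]+f(1)\,\E[\mc G_H;H\le t]
=f(1)+\int_0^t\E\big[\mc G_v\,(cf'+w_v\mc Ff)(Y_v);v<H\big]dv .
\]
Lemma \ref{mom} provides the required integrability. Take $t=s_1-s_0$ and $t=s_2-s_0$, where $s_1<s_2$, and read both sides as zero when $t<0$. Subtract the two identities, multiply by $j(s_0)$ and integrate over $s_0$. The result is \eqref{weaks} integrated over $[s_1,s_2]$.
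\end{proof}

Let $U$ be the function given by \eqref{FK} for $j=1$ and $q=0$, and write $\mathrm{id}(x)=x$. By \eqref{norm} and \eqref{weaks}, $\ip U{cf'+\mc Ff}=0$ for every test function. In particular, $\ip Uc=\mu\ip U{\mathrm{id}}$. Hence, for $G>0$,
\begin{equation}\label{eq}
(V,u)=(1,nU),\qquad n=\frac{G}{\mu\ip U{\mathrm{id}}},
\end{equation}
is an endemic equilibrium.

We look for other solutions with $j=n(1+p)$, where $p$ and $q$ are sums of exponentials. We use two index sets $I$, with exponents $(\zeta_k)_{k\in I}$:
\begin{enumerate}[label=(\alph*)]
\item $I=\mathbb Z$ and $\zeta_k=ik\omega$, where $\omega>0$;
\item $I=\{0,1,\dots\}^2$ and $\zeta_{(k,l)}=kz+l\bar z$, where $\re z>0$.
\end{enumerate}
Let $\mc A=\ell^1(I)$, which is a Banach algebra under convolution. An element $p\in\mc A$ represents the function $p(s)=\sum_kp_ke^{\zeta_ks}$ on $(-\infty,0]$, and convolution represents the product. We call $p$ \textit{real} if $p_{-k}=\overline{p_k}$ in case (a), or $p_{(l,k)}=\overline{p_{(k,l)}}$ in case (b).

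For $t\ge0$, the delay by $t$ is represented by the contraction $(\theta_tp)_k=e^{-\zeta_kt}p_k$. Thus \eqref{weight} defines an element $\mc E_t\in\mc A$, whose norm is at most $4^Ne^{-\mu t/2}$ when $\|q\|\le\delta_0$. For $x=(p,q)\in\mc A^2$, set
\[
M=n\,\E\int_0^H\theta_t(1+p)\,\mc E_t\,Y_t\,dt,\qquad Z=(1+q)^{-1}+M .
\]
These represent the mass of the polymers and the total mass. Define $\Phi=(\Phi_1,\Phi_2)$ by
\begin{align*}
\Phi_1(x)&=1+p-\E\big[\theta_H(1+p)\,\mc E_H\big],\\
\Phi_2(x)&=Z-\int_0^\infty e^{-\mu t}\,\theta_t\big[(1+q)(\sigma-\mu M)-\gamma+\mu Z\big]dt .
\end{align*}
By \eqref{norm} and \eqref{eq}, $\Phi(0)=0$. To describe the linear part of $\Phi$, we introduce, for $\re z\ge0$,
\[
S_t(z)=\sum_{t_i\le t}e^{-z(t-t_i)}-\int_0^t(B(Y_v)+\mu)e^{-z(t-v)}dv,
\qquad A(z)=\E\big[2^Ne^{-\mu H}S_H(z)\big],
\]
\[
M_1(z)=\E\int_0^H2^{N_t}e^{-(\mu+z)t}Y_t\,dt,\qquad
M_2(z)=\E\int_0^H2^{N_t}e^{-\mu t}Y_t\,S_t(z)\,dt .
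\]
Since $|S_t(z)|\le N+\alpha t$, Lemma \ref{mom} shows that $L,A,M_1,M_2$ are bounded uniformly in $z$ and $\eps$. They are continuous, and holomorphic for $\re z>0$. Put
\[
D(z)=\begin{pmatrix}1-L(z)&-A(z)\\[2pt] nM_1(z)&nM_2(z)-\dfrac{z+\gamma}{z+\mu}\end{pmatrix},
\qquad\Delta(z,G)=-\det D(z).
\]

\begin{lem}\label{red}
Let $G$ range over a compact subset of $(0,\infty)$. There are $r_0,C>0$, independent of $G$ and of the exponents, such that the following hold on the ball $\|x\|\le r_0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Phi(x)_k=D(\zeta_k)x_k-\mc N(x)_k$, where $\mc N$ preserves real elements, $\mc N(0)=0$, and
\[
\|\mc N(x)-\mc N(x')\|\le C(\|x\|+\|x'\|)\,\|x-x'\|.
\]
In case (a), $\mc N(x)$ is continuous in $(\omega,G)$ for fixed $x$. In case (b), if $x$ has no constant term, then $\mc N(x)$ is supported on $\{k+l\ge2\}$.
\item Every real zero of $\Phi$ yields a solution of \eqref{prion}, with $V=1/(1+q)$ after a change of time, at distance at most $C\|x\|$ from $(1,nU)$. In case (a) it is periodic. In case (b), if $x$ has no constant term, it tends to $(1,nU)$ as $t\to-\infty$.
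\end{enumerate}
\end{lem}

\begin{proof}
(i) The bound on $\mc E_t$ and Lemma \ref{mom} show that $\Phi$ is holomorphic and uniformly bounded on $\{\|p\|<1,\|q\|<\delta_0\}$. Cauchy's estimates then give the bound on the remainder $\mc N$.

Consider a perturbation $(p,q)e^{zs}$, with $p,q$ scalar. By \eqref{weight}, the first-order variation of $\mc E_t$ has amplitude $2^{N_t}e^{-\mu t}S_t(z)\,q$. This gives the first row of $D(z)$. It also shows that $M$ varies by $m=n(M_1p+M_2q)$. Since $\sigma-\mu M=\gamma$ at equilibrium, $\Phi_2$ varies by
\[
m-q-\frac{\gamma q-\mu m+\mu(m-q)}{z+\mu}=m-\frac{z+\gamma}{z+\mu}\,q,
\]
which is the second row.

All the operations involved preserve real elements. Continuity in $(\omega,G)$ follows by dominated convergence. In case (b), the sequences supported on $\{k+l\ge2\}$ form a closed ideal, stable under delays. It contains every product of two elements without constant term, which proves the last claim.

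(ii) Define $u_s$ by \eqref{FK}, with $j=n(1+p)>0$. The equation $\Phi_1=0$ says that $j=j^\sharp$. In the time $t=\int_0^s(1+q)$, equation \eqref{weaks} therefore becomes \eqref{weak}, with $V=1/(1+q)$.

The equation $\Phi_2=0$ gives $dZ/ds=(1+q)(\sigma-\mu M)-\gamma$, that is,
\[
\frac{d}{dt}(V+M)=\sigma-\gamma V-\mu M .
\]
Taking $f=\mathrm{id}$ in \eqref{weak} gives $dM/dt=V\ip uc-\mu M$. The difference of these two identities is the second line of \eqref{prion}.

By Cauchy's estimates, $j(s-t)\mc E_t(s)$ differs from its value at $x=0$ by at most a constant times $\|x\|\,4^Ne^{-\mu t/2}$. This gives the bound on the distance. Periodicity in case (a) is clear, and the convergence in case (b) follows by dominated convergence.
\end{proof}

The strategy is now to compute the limit of $\Delta$ as $\eps\to0$. A zero in the right half-plane will give instability through case (b). A zero on the imaginary axis will give periodic solutions through case (a).

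\section{Proof of Theorem 1.1}\label{S3}

We begin with uniqueness, which is proved by duality. We assume that $\eps<\mu$.

\begin{lem}\label{dual}
Let $a\in\mathbb R$, and let $f$ be bounded and measurable with $\ip Uf=0$. Then
\[
\varphi(x)=\E_x\Big[a\,2^Ne^{-\mu H}+\int_0^H2^{N_t}e^{-\mu t}f(Y_t)\,dt\Big]
\]
is a test function, and $c\varphi'+\mc F\varphi=-f$ almost everywhere.
\end{lem}

\begin{proof}
For $x<1$ the motion up to time $H=\ell(x)$ is deterministic. So $\varphi$ is bounded on $(0,1)$, solves $c\varphi'-\mu\varphi=-f$ there, and satisfies $\varphi(1-)=a$.

Let $x\ge1$. Since $\kappa$ has mean $1/2$, the process $2^{N_t}Y_te^{-\eps t}$ stopped at $J$ is a non-negative local martingale. Hence $\E_x[2^{N_t};t<J]\le xe^{\eps t}$, and
\[
\E_x\big[2^Ne^{-\mu J}\big]\le\E_x\int_0^J2B(Y_t)\,2^{N_t}e^{-\mu t}dt\le\frac{2\beta x}{\mu-\eps}.
\]
It follows that $|\varphi(x)|\le C(1+x)$. Conditioning on the first jump gives
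\[
\varphi(x)=\int_0^\infty\exp\Big(-\int_0^t\big(B(xe^{\eps v})+\mu\big)dv\Big)\,(f+2BK\varphi)(xe^{\eps t})\,dt .
\]
Thus $\varphi$ is locally Lipschitz on $[1,\infty)$ and solves the equation there.

Finally, $\varphi(1)=aL(0)+\ip Uf=a$, so $\varphi$ is continuous at $1$. The bound on $x\varphi'(x)$ follows from the equation, because $c(x)\ge\eps x$.
\end{proof}

Let $h$ be the function obtained for $a=1$ and $f=0$. It is positive, $h(1)=1$, and $h=e^{-\mu\ell}$ on $(0,1)$. In particular, $h'>0$ a.e.\ on $(0,1)$.

\begin{lem}\label{mono}
For $\eps$ small enough, $h$ is non-decreasing.
\end{lem}

\begin{proof}
On $(1,\infty)$ we have
\begin{equation}\label{heq}
\eps xh'=(B+\mu)h-2BKh .
\end{equation}
We first check that $B'\,(2Kh-h)\ge0$ there. The derivative $B'$ vanishes outside $(1,e^{\eps^2}]$. On that interval, \eqref{heq} gives $h\le e^{\alpha\eps}$, while
\[
2Kh\ge2\int_{(0,\,e^{-\eps^2})}e^{-\mu(T+\eps\log(1/r))}\kappa(dr)\xrightarrow[\eps\to0]{}2e^{-\mu T_0}=\frac\alpha\beta>1 .
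\]
So the inequality holds for small $\eps$.

Let $m=\sup_{x>1}\max(-h'(x),0)$, which is finite by Lemma \ref{dual}. The function $h+m\,\mathrm{id}$ is non-decreasing on $(0,\infty)$, so $(Kh)'\ge-m/2$. The right-hand side of \eqref{heq} is locally Lipschitz on $(1,\infty)$. Differentiating it, we find
\[
\eps xh''\le(B+\mu-\eps)h'+Bm\qquad\text{a.e.\ on }(1,\infty).
\]
Suppose that $m>0$, and choose $\eta\in(0,1)$ with $\beta\eta<(\mu-\eps)(1-\eta)$. Wherever $h'\le-m(1-\eta)$, the right-hand side is at most $m\big(\beta\eta-(\mu-\eps)(1-\eta)\big)<0$. Starting from a point where $h'<-m(1-\eta)$, we deduce that $h'$ stays below this level and tends to $-\infty$. This contradicts $m<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Existence for $\sigma>\gamma$ is given by \eqref{eq}. Let $(V,u)$ be any endemic equilibrium. Testing against $h$ gives
\[
0=\ip u{Vch'+\mc Fh}=(V-1)\ip u{ch'} .
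\]
If $V\ne1$, Lemma \ref{mono} forces $u=0$ a.e.\ on $(0,1)$. Choose a bounded increasing $f$ with $xf'(x)$ bounded. Testing against $1$ gives $\ip u{B-\mu}=0$, so $\ip uB>0$. When $\chi$ is a step, $B=\beta>\mu$ on the support of $u$, which is already a contradiction.

For smooth $\chi$, we argue as follows. On $(1,e^{\eps^2}]$, the estimates in the proof of Lemma \ref{mono} concern $h$ only, so we use a test function supported in $(0,1)$ instead. For such a non-negative $f$, stationarity reads $\ip u{BKf}=0$. Hence $rx\ge1$ for $\kappa$-almost every $r$ and $Bu$-almost every $x$. Let $x_0\ge1$ be the infimum of the support of $u$. Since $B>0$ somewhere on this support, $r_*:=\inf\operatorname{supp}\kappa$ is positive, and $r_*\leq1/2$. Thus $Bu=0$ a.e.\ on $(0,2)$. If $u$ charged $(1,2)$, it would do so only where $B=0$, hence only within $[1,e^{\eps^2}]$. But testing against functions supported in $(1,2)$ shows that $(Vcu)'\ge-\alpha u$ there, so $u$ cannot vanish on $(e^{\eps^2},2)$ after being positive at a smaller size. Therefore $x_0\ge2$, so $B=\beta$ on the support of $u$, which again contradicts $\ip u{B-\mu}=0$.

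So $V=1$. Testing against the functions of Lemma \ref{dual}, we get $\ip uf=0$ for every bounded $f$ with $\ip Uf=0$. Hence $u$ is a positive multiple of $U$. The second line of \eqref{prion} gives $\sigma-\gamma=\ip uc=\mu\ip u{\mathrm{id}}$. Thus $\sigma>\gamma$ and $u=nU$.
\end{proof}

We turn to the characteristic function. Set $Q(z)=z(z+\gamma)+G(z+\mu)$.

\begin{lem}\label{lim}
As $\eps\to0$, the functions $L(z)$ and $\Delta(z,G)$ converge to
\[
L_0(z)=\frac{\alpha e^{-zT_0}}{z+\alpha},\qquad
\Delta_0(z,G)=\frac{z^2(z+\gamma)+\alpha(1-e^{-zT_0})\,Q(z)}{z(z+\mu)(z+\alpha)},
\]
uniformly for $\re z\ge0$ and $G$ in compact subsets of $(0,\infty)$. Moreover, $\Delta_0(0,G)=GT_0$, and $\Delta_0(z,G)\to1$ as $|z|\to\infty$ in this half-plane.
\end{lem}

\begin{proof}
Define $L_0,A_0,M_{1,0},M_{2,0}$ by the same formulas as $L,A,M_1,M_2$, applied to the limiting excursion. This excursion has a single jump at $E_1$, length $E_1+T_0$, size identically $1$, and fragmentation rate $\beta\mathbf 1_{\{t<E_1\}}$.

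\textit{Convergence.} The four random quantities under the expectations are bounded by a constant times $\Xi$, uniformly in $z$. They are thus uniformly integrable, by Lemma \ref{mom}. On $\Omega_\eps$ and for $t\le H$, $S_t(z)$ differs from its limiting counterpart by at most $\beta\eps$. By \eqref{path}, $M_1$ and $M_2$ therefore converge uniformly in $z$, while $L$ and $A$ converge locally uniformly.

By \eqref{Hp}, $L(z)=2\,\E[e^{-(\mu+z)H'}]+o(1)$ uniformly in $z$. Integrating first over $E_1$, we see that
\[
\big|2\,\E[e^{-(\mu+z)H'}]\big|\le\frac{2\beta}{|\beta+(1-\eps^2)(\mu+z)|}\le\frac{4\beta}{|z|}.
\]
So $L$ converges uniformly. The product $AM_1$ also converges uniformly, because $A$ is bounded and $M_{1,0}$, computed below, vanishes at infinity. Finally, $n=G/(\mu M_1(0))$ converges. This proves the uniform convergence of $\Delta$.

\textit{Computation of the limit.} Weighting by $e^{-\mu E_1}$ turns $E_1$ into an exponential variable of rate $\alpha$, with total mass $\beta/\alpha$. Using $2\beta e^{-\mu T_0}=\alpha$, we obtain the stated $L_0$, and
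\begin{align*}
A_0(z)&=\frac{ze^{-zT_0}}{z+\alpha}-\mu\,\frac{1-e^{-zT_0}}z,\\
M_{1,0}(z)&=\frac1{z+\alpha}+\frac{2\beta}{z+\alpha}\int_0^{T_0}e^{-(\mu+z)v}dv
=\frac1{z+\mu}\Big(1-L_0(z)+\frac\beta{z+\alpha}\Big),\\
M_{2,0}(z)&=-\frac1{z+\alpha}+\frac{2\beta}\alpha\int_0^{T_0}e^{-\mu v}\Big(\frac{ze^{-zv}}{z+\alpha}-\mu\,\frac{1-e^{-zv}}z\Big)dv\\
&=-\frac1{z+\mu}\Big(A_0(z)+\frac\beta{z+\alpha}\Big).
\end{align*}
In particular, $n\to G\alpha/\beta$. Substituting in the determinant gives
\[
(z+\mu)\Delta_0=(1-L_0)(z+\gamma)+\frac{G\alpha}{z+\alpha}\,(1-L_0-A_0).
\]
Since $1-L_0-A_0=(1-e^{-zT_0})(z+\mu)/z$, this is the stated formula. The last two claims follow from it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Put $\tau=1/G$. For $\re z>0$, the equation $\Delta_0(z,G)=0$ reads
\[
\tau z^2(z+\gamma)+\alpha(1-e^{-zT_0})\big(z+\mu+\tau z(z+\gamma)\big)=0 .
\]
For $\tau=0$, the left-hand side has a simple zero at $z_0=2\pi i/T_0$. The implicit function theorem gives a branch of zeros $z(\tau)$ with
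\[
\re z'(0)=\frac{|z_0|^2}{\alpha T_0}\,\re\frac{z_0+\gamma}{z_0+\mu}
=\frac{|z_0|^2}{\alpha T_0}\cdot\frac{\gamma\mu+|z_0|^2}{\mu^2+|z_0|^2}>0 .
\]
So we can fix $G_0$ such that $\Delta_0(\cdot,G_0)$ has a zero with positive real part. By Lemma \ref{lim} and Rouch\'e's theorem, the same is true of $\Delta(\cdot,G)$, for all $G$ near $G_0$ and all small $\eps$. Fix such $G$ and $\eps$. We may also assume that $|\Delta|\ge1/2$ for large $|z|$.

There is then a zero $z$ of maximal real part, and $D(\zeta)^{-1}$ is bounded on $\{\re\zeta\ge2\re z\}$. Since $|L(z)|<L(0)=1$, the kernel of $D(z)$ contains a vector $\xi$ whose second coordinate is $1$.

We apply Lemma \ref{red} in case (b). For $\delta>0$, consider the system
\[
x_{(0,0)}=0,\qquad x_{(1,0)}=\delta\xi,\qquad x_{(0,1)}=\delta\bar\xi,
\]
\[
x_{(k,l)}=D(kz+l\bar z)^{-1}\mc N(x)_{(k,l)}\qquad(k+l\ge2).
\]
For small $\delta$, the right-hand sides define a contraction on the real elements of a ball of radius $O(\delta)$. Its fixed point is a zero of $\Phi$, because $\mc N(x)$ is supported on $\{k+l\ge2\}$. The corresponding solution of \eqref{prion} converges to $(1,nU)$ as $t\to-\infty$. It satisfies
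\[
q(s)=2\delta\re e^{zs}+O(e^{2s\re z}),\qquad s\to-\infty,
\]
so $V$ is not constant. Its states at large negative times are arbitrarily close to the equilibrium, and all lead to the same state with $V\ne1$. Hence the equilibrium is unstable.
\end{proof}

\section{Periodic solutions}\label{S4}

For $\omega>0$ we have $Q(i\omega)\ne0$, and we may write
\begin{equation}\label{fact}
\Delta_0(i\omega,G)=\Pi(\omega,G)\big(\varrho(\omega,G)e^{i\omega T_0}-1\big),\qquad
\varrho(\omega,G)=1-\frac{\omega^2(i\omega+\gamma)}{\alpha Q(i\omega)},
\end{equation}
where $\Pi$ is continuous and does not vanish. The next lemma shows that only one positive frequency can be critical for each $G$. This will exclude resonances.

\begin{lem}\label{axis}
There is a continuous function $\Omega:(0,\infty)\to(0,\infty)$ such that $|\varrho(\omega,G)|-1$ has the sign of $\omega-\Omega(G)$. Moreover, let $\psi(G)$ be a continuous determination of the argument of $\varrho(\Omega(G),G)\,e^{i\Omega(G)T_0}$. Then $\psi(G)\to+\infty$ as $G\to\infty$.
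\end{lem}

\begin{proof}
With $y=\omega^2$, we have $Q(i\omega)=G\mu-y+i\omega(\gamma+G)$, and
\[
\alpha^2|Q(i\omega)|^2\big(|\varrho|^2-1\big)=y\big[y(y+\gamma^2)-2\alpha G(y+\gamma\mu)\big].
\]
The bracket is a quadratic polynomial in $y$ with exactly one positive root, which we call $\Omega(G)^2$. It satisfies $\Omega(G)^2\sim2\alpha G$ as $G\to\infty$. Consequently $Q(i\Omega)\sim i\Omega G$ and $\varrho(\Omega,G)\to-1$. Hence $\psi(G)=\Omega(G)T_0+O(1)$.
\end{proof}

We shall use the Poincar\'e-Miranda theorem \cite{Ku} in the following form. Consider a continuous map from a closed rectangle to $\mathbb R^2$. Suppose that its first coordinate has opposite strict signs on two opposite sides, and its second coordinate has opposite strict signs on the other two. Then the map has a zero.

\begin{prop}\label{per}
Let $0<G_1<G_2$ and $k_0\in\mathbb Z$ satisfy $\psi(G_1)<2\pi k_0<\psi(G_2)$. For $\eta>0$ small enough, consider the strip
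\[
\mc S=\{(\omega,G):G_1\le G\le G_2,\ |\omega-\Omega(G)|\le\eta\}.
\]
For all sufficiently small $\eps$, and then all sufficiently small $\delta>0$, there is $(\omega,G)\in\mc S$ for which $\Phi$, in case (a), has a real zero $x=(p,q)$ with $q_1=\delta$ and $\|x\|=O(\delta)$.
\end{prop}

\begin{proof}
Take $\eta<\frac12\min_{[G_1,G_2]}\Omega$, small enough that $\varrho\ne0$ on $\mc S$. Then $\varrho e^{i\omega T_0}$ has a continuous logarithm $\Lambda$ on $\mc S$, equal to $i(\psi(G)-2\pi k_0)$ on the central curve. By Lemma \ref{axis}, $\re\Lambda$ has opposite signs on the sides $\omega=\Omega(G)\pm\eta$. After decreasing $\eta$, $\operatorname{Im}\Lambda$ has opposite signs on the sides $G=G_1$ and $G=G_2$.

If $F:\mc S\to\mathbb C$ is continuous and uniformly close to $\Delta_0(i\omega,G)$, then $1+F/\Pi$ has a continuous logarithm uniformly close to $\Lambda$. In the coordinates $(\omega-\Omega(G),G)$ the strip is a rectangle, so the Poincar\'e-Miranda theorem applies. Thus there is $\eta'>0$ such that, for continuous $F$,
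\begin{equation}\label{robust}
\sup_{\mc S}\big|F(\omega,G)-\Delta_0(i\omega,G)\big|\le\eta'\quad\Longrightarrow\quad F\text{ has a zero in }\mc S .
\end{equation}

Next we control the other harmonics. On $\mc S$ we have $2\omega>\Omega(G)$. Hence $\Delta_0(ik\omega,G)\ne0$ for $|k|\ge2$, by \eqref{fact}, Lemma \ref{axis} and conjugation. We also know that $\Delta_0(0,G)>0$ and that $\Delta_0\to1$ at infinity. So $|\Delta_0(ik\omega,G)|$ is bounded away from zero, uniformly over $\mc S$ and $k\ne\pm1$. Moreover, $|L_0(i\omega)|<1$ on $\mc S$.

By Lemma \ref{lim}, for small $\eps$ the following hold on $\mc S$:
\begin{itemize}
\item the matrices $D(ik\omega)^{-1}$, $k\ne\pm1$, are uniformly bounded;
\item the numbers $(1-L(\pm i\omega))^{-1}$ are uniformly bounded;
\item $|\Delta-\Delta_0|\le\eta'/2$ at the point $(i\omega,G)$.
\end{itemize}
Fix such an $\eps$. Write $\mc N=(\mc N^1,\mc N^2)$ and consider the system
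\[
x_k=D(ik\omega)^{-1}\mc N(x)_k\quad(k\ne\pm1),\qquad
q_{\pm1}=\delta,\qquad
p_{\pm1}=\frac{A(\pm i\omega)\delta+\mc N^1(x)_{\pm1}}{1-L(\pm i\omega)} .
\]
By Lemma \ref{red}, for small $\delta$ the right-hand sides define a contraction on the real elements of a ball of radius $O(\delta)$, uniformly over $\mc S$. For each fixed $x$, this map is continuous in $(\omega,G)$, since its multipliers are continuous and uniformly bounded. Hence its fixed point $x$ depends continuously on $(\omega,G)$.

This fixed point satisfies all the equations $\Phi(x)_k=0$, except possibly the second one for $k=\pm1$. These two equations are complex conjugates. After substituting $p_1$, the one for $k=1$ becomes
\[
F(\omega,G):=\Delta(i\omega,G)+\frac{(1-L(i\omega))\,\mc N^2(x)_1-nM_1(i\omega)\,\mc N^1(x)_1}{\delta}=0 .
\]
The function $F$ is continuous. Since $\|\mc N(x)\|=O(\delta^2)$, the fraction is $O(\delta)$ uniformly on $\mc S$. For small $\delta$, \eqref{robust} provides a zero of $F$.
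\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{axis}, there are $G_1,G_2,k_0$ as in Proposition \ref{per}. Take $\Sigma=[\gamma+G_1,\gamma+G_2]$. By Lemma \ref{red}(ii), the zero of $\Phi$ given by the proposition yields a periodic solution of \eqref{prion} at distance $O(\delta)$ from the endemic equilibrium. Its period is $2\pi(1+q_0)/\omega$. The function $V$ is not constant, because $q_1=\delta\ne0$.
\end{proof}

\section{An example}\label{S5}

We consider the case $\gamma=\mu$, with an arbitrary kernel. Then $Q(z)=(z+\mu)(z+G)$, and for $z\ne0$ the limiting characteristic equation reduces to
\[
z^2+\alpha(z+G)\big(1-e^{-zT_0}\big)=0 .
\]
The quantities of Lemma \ref{axis} are explicit:
\[
\Omega=\sqrt{2\alpha G},\qquad\varrho(\Omega,G)=\frac{i\Omega-G}{i\Omega+G},\qquad
\psi=\Omega T_0+2\arctan\frac\Omega{2\alpha}.
\]
The function $\psi$ increases strictly from $0$ to $\infty$. For each $k\ge1$ there is thus a unique $\Omega_k>0$ with
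\[
\Omega_kT_0+2\arctan\frac{\Omega_k}{2\alpha}=2\pi k ,
\]
and Proposition \ref{per} applies on arbitrarily short intervals around $G=\Omega_k^2/(2\alpha)$. Consequently, as $\eps\to0$, the prion equation has non-constant periodic solutions whose supply and period converge respectively to
\[
\sigma_k=\mu+\frac{\Omega_k^2}{2(\beta+\mu)}\qquad\text{and}\qquad\frac{2\pi}{\Omega_k}.
\]
These limits do not depend on the fragmentation kernel.

For instance, for $\beta=3$ and $\gamma=\mu=1$, we have $T_0=\log(3/2)$ and $\Omega_1\approx10.88$. The first family of oscillations then appears near $\sigma_1\approx15.8$, with period close to $0.58$.

\end{document}
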